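\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newenvironment{pf}{\par\noindent{\em Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Ll}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\wh}{wh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Links in $BF$ Theories\\ and the Non-Commutative Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop part of the Kontsevich integral of an arbitrary string link
in a rational homology ball is identified, in all degrees, with a
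non-commutative Reidemeister torsion. This extends the
Melvin--Morton--Rozansky theorem, and evaluates the pure $BF$ theory for
every gauge Lie algebra. The resulting string-link invariants are exactly
the polynomials in the Milnor invariants and in the coefficients of the
torsion.
\end{abstract}

\section{Introduction}
Cattaneo \cite{Cat} determined the knot invariants of the
three-dimensional pure $BF$ theory with gauge group $SU(2)$: in the
standard framing, they are the coefficients of the inverse of the
Alexander--Conway polynomial. He left open the case of other groups and
that of links. Our aim is to compute the theory for every gauge Lie
algebra, every framed link and every rational homology sphere.

The $BF$ action for a Lie algebra $\g$ is the Chern--Simons action for
$\dd=\g\ltimes\g^*$. We therefore define its perturbative invariants by
applying the weight system of $\dd$ to the Kontsevich integral $Z$; no
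functional integral is used. This weight system kills the connected
diagrams with two or more loops, so the problem is to find the tree and
one-loop parts of $Z$. The observables of \cite{Cat} involve a base point
on the knot. With a base point on each component one is led to string
links, and the Wilson loops of closed links are recovered by taking traces.

For knots the answer is known. The Melvin--Morton--Rozansky conjecture,
proved by Bar-Natan and Garoufalidis \cite{BG}, expresses the one-loop
part of $Z$ through the Alexander polynomial (see also \cite{KSA,Kr1}).
Bar-Natan and Dancso \cite{BD} proved the corresponding formula for the
weight systems of $BF$ type, even for welded knots.

For links, the tree part is equivalent to the Milnor invariants. This was
anticipated by Rozansky \cite{Roz1}, proved by Habegger and Masbaum
\cite{HM}, and carried over to homology balls by Moffatt \cite{Mof}. The
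one-loop part has been understood only partially. For boundary links,
which have no tree part, Garoufalidis and Kricker \cite{GK,Kr2} related it
to a non-commutative Alexander invariant, of the kind studied by Farber
and in \cite{GL}. Expansions around abelian connections give the
multivariable Alexander polynomial \cite{Roz2}. Bar-Natan \cite{BN2}
constructed combinatorially an invariant made of trees and wheels,
proposed it as the value of a $BF$ theory, and recovered the Alexander
polynomial from a reduction of it. The work closest to ours is that of
Nozaki, Sato and Suzuki \cite{NSS}. They introduced a $K_1$-valued torsion
of homology cylinders, and proved that on each graded piece of the clasper
filtration its {\em leading term} gives the leading one-loop term of the
LMO invariant. We know of no earlier formula that holds in all degrees
when trees are present.

In this paper we prove such a formula for all framed string links $L$ in
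all rational homology balls, see Thm.~\ref{th-main}. Modulo diagrams with
two or more loops,
\begin{equation}\label{intro}
Z(L)\equiv\exp\bigl(-\tfrac12\wh\ell(L)\bigr)\,\exp t(L).
\end{equation}
Here $t(L)$ is the series of trees given by the Milnor invariants,
$\ell(L)$ is the logarithm of the torsion, defined as in \cite{NSS} and
written in cyclic words, and $\wh$ turns cyclic words into wheels. As a
consequence we evaluate the $BF$ theory for every $\g$, see (\ref{UBF}),
and describe its invariants exactly, see Thm.~\ref{th-BF}.

As in \cite{Cat,KSA}, cabling is the main tool. The first discrepancy
between the two sides of (\ref{intro}) would be an additive finite type
invariant compatible with cabling. We show that such an invariant is
determined by its values on braids and on knots, where the discrepancy is
zero. A density argument then removes the restriction on the ambient
manifold.

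In Secs.~\ref{sec-Z} and~\ref{sec-tor} we define the two sides of
(\ref{intro}). We prove the formula for the standard ball in
Sec.~\ref{sec-one} and in general in Sec.~\ref{sec-QHB}. The $BF$ theory
is discussed in Sec.~\ref{sec-BF}. Three computations are postponed to the
appendixes.

\section{The Kontsevich Integral Modulo Two Loops}\label{sec-Z}
A {\em rational homology ball} is a compact oriented $3$-manifold $B$ with
the rational homology of a point, whose boundary is identified with that
of the standard ball $D^2\times[0,1]$. A {\em string link} in $B$ consists
of $n$ disjoint framed arcs, the $i$th of which joins the $i$th marked
point of the bottom to that of the top. Every framed link in a rational
homology sphere is the closure of a string link. The product $LL'$ is $L$
followed by $L'$. We fix a parenthesization $w$ of the $n$ points.

Let $\A_n$ be the completed Hopf algebra over $\Q$ of Jacobi diagrams on
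$n$ oriented intervals \cite{BN1}. A diagram whose legs are labelled by
$1,\dots,n$ defines an element of $\A_n$, by averaging over the ways of
attaching its legs. Under this identification the connected diagrams span
the Lie algebra $\Pp_n$ of primitive elements. We write $\Pp_n^l$ for the
part with $l$ loops and $c_{ij}$ for the chord with labels $i,j$. For a
connected diagram,
\begin{equation}\label{deg}
\text{degree}=\text{legs}+\text{loops}-1 .
\end{equation}

Let $Z$ be the Kontsevich integral built from an even rational associator,
with $Z=1$ on the trivial string link. In the standard ball it has the
following properties \cite{BN1,LM}.
\begin{enumerate}
\item[(Z1)] $Z(L)$ is group-like. $Z$ respects composition, juxtaposition,
and the doubling or deletion of a strand. On labelled diagrams the last
two operations are the substitutions $i\mapsto i+i'$ and $i\mapsto0$.
(In $w$, a doubled letter $i$ becomes $(i\,i')$.)
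\item[(Z2)] The value of $Z$ on a parenthesized braid is a permutation
times the exponential of a Lie series in the chords.
\item[(Z3)] The elements $Z(L)$ span the truncation $\A_n^{\le d}$. The
finite type invariants of degree $\le d$ are the linear functions of
$Z(L)\in\A_n^{\le d}$.
\end{enumerate}
Here an invariant of framed string links has degree $\le d$ if it is a
polynomial in the framing numbers, in which the coefficient of a monomial
of degree $j$ is a Vassiliev invariant of degree $\le d-j$. For other
rational homology balls, $Z$ denotes the Kontsevich--LMO invariant, which
is recalled in Sec.~\ref{sec-QHB}.

To {\em fuse} two legs with the same label is to join them at a new
trivalent vertex, whose third edge is a leg with that label.

\begin{Lem}\label{lem-parity}
$[\Pp_n^l,\Pp_n^{l'}]\subset\prod_{j\ge0}\Pp_n^{l+l'+2j}$. The term $j=0$
is the sum of all ways of fusing a leg of the first diagram with a leg of
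the second.
\end{Lem}
\begin{pf}
Let $D,D'$ be connected, with $m,m'$ legs. By the STU relation, $[D,D']$
is the sum of the fusions, which have $m+m'-1$ legs, plus diagrams with
fewer legs. It is primitive, and by (\ref{deg}) each further leg lost adds
a loop. Reversing the order of the legs on all strands, with the sign
$(-1)^{\rm legs}$, is an anti-automorphism of $\A_n$. It multiplies $D$ by
$(-1)^m$, hence $[D,D']$ by $(-1)^{m+m'-1}$. So the number of further legs
lost is even.
\end{pf}

Put $\T_n=\Pp_n^0$ and $\W_n=\Pp_n^1$. By the lemma, $\Pp_n^{\ge2}$ is an
ideal, and the quotient is the semidirect product of the subalgebra $\T_n$
and the abelian ideal $\W_n$. (Such a decomposition into trees and wheels
is familiar in the welded theory \cite{BD,BN2}.) In the corresponding
group there is a unique factorization
\begin{equation}\label{fact}
Z(L)\equiv e^{\omega(L)}\,e^{t(L)},\qquad
\omega(L)\in\W_n,\quad t(L)\in\T_n .
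\end{equation}
Notice that the product and the exponentials refer to stacking, and not to
the disjoint union of diagrams.

Let $R=\Q\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$, and let
$\Ll_n\subset R$ be the completed free Lie algebra. Let $\Cyc_n$ be the
quotient of $R$ by the closed span of the commutators and of the words of
length $\le1$. It consists of series of cyclic words. Define
\[
\wh:\Cyc_n\longrightarrow\W_n
\]
by sending $x_{i_1}\cdots x_{i_k}$ to the wheel with legs $i_1,\dots,i_k$,
oriented so that it evaluates to $\tr(\ad x_{i_1}\cdots\ad x_{i_k})$ in a
metrized Lie algebra. By the IHX relation, $\wh$ is onto. By the AS
relation, $\wh\bar c=\wh c$, where the bar is the anti-automorphism of $R$
with $\bar x_i=-x_i$.

We shall use the Melvin--Morton--Rozansky theorem in the following form
\cite{BG,KSA,Kr1}. If $n=1$, the ball is standard, and $\Delta$ is the
symmetric Alexander polynomial of the closure of $L$, with $\Delta(1)=1$,
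then
\begin{equation}\label{MMR}
\omega(L)=-\tfrac12\wh\log\Delta(e^{x_1}).
\end{equation}

\subsection*{The expansion of the free group}
We recall a construction from \cite[Sec.~12]{HM}. Add a strand $0$ on the
left, with the parenthesization $(0\,w)$. In $\Pp_{n+1}$, the diagrams
that have a loop or at least two legs labelled $0$ span an ideal. The
quotient is $\Ll_n\rtimes\T_n$, where $x_i=c_{0i}$ and a Lie word is a
tree rooted at $0$. Thus $\T_n$ acts by derivations on $\Ll_n$, on $R$ and
on $\Cyc_n$. This action and the action on $\W_n$ are both given by
fusion, so {\em $\wh$ is $\T_n$-equivariant}.

Let $Y$ be the bottom disc with $n$ holes. Its fundamental group $F$,
based on the left boundary, is free on the meridians $g_1,\dots,g_n$. For
$\gamma\in F$, let $\beta_\gamma$ be the pure braid in which the strand
$0$ follows $\gamma$. The image of $Z(\beta_\gamma)$ in the above quotient
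defines a homomorphism
\[
\theta:F\longrightarrow\exp\Ll_n,\qquad \theta(g_i)=\exp(x_i+\cdots).
\]
It differs from the expansion $\theta_0(g_i)=e^{x_i}$ by an automorphism
of $\Ll_n$ that is the identity in the lowest degree.

\section{The Non-Commutative Torsion}\label{sec-tor}
Let $X$ be the exterior of $L$ in $B$. Since $H_*(X,Y;\Q)=0$, Stallings'
theorem \cite{Sta} shows that $\theta$ has a {\em unique} extension to a
homomorphism
\[
\rho_L:\pi_1X\longrightarrow\exp\Ll_n .
\]
Let $\lambda_i$ be the framed longitudes, so that the top meridians are
$g_i'=\lambda_i^{-1}g_i\lambda_i$. The {\em Milnor invariants} of $L$ are
the coefficients of the series $\rho_L(\lambda_i)$. They include the
self-linking numbers $f_i$, which are the coefficients of $x_i$ in
$\rho_L(\lambda_i)$.

In the standard ball, the theorem of Habegger and Masbaum
\cite[Sec.~12]{HM} can be stated as
\begin{equation}\label{HM}
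e^{t(L)}\cdot\theta(g_i)=\rho_L(g_i'),\qquad
t(L)=\tfrac12\sum_if_i\,c_{ii}+\text{(other trees)}.
\end{equation}
(If $\gamma\in F$ agrees with $g_i'$ modulo the $r$th term of the lower
central series of $\pi_1X$, then $\beta_\gamma L$ and $L\beta_{g_i}$
differ by a homotopy of the strand $0$ in $X$ and by $C_r$-moves. Neither
is seen by $\Ll_n\rtimes\T_n$ in degrees $<r$.) The kernel of the action
of $\T_n$ on $\Ll_n$ is spanned by the $c_{ii}$, and the centralizer of
$\theta(g_i)$ in $\exp\Ll_n$ consists of its rational powers. So, degree by
degree, (\ref{HM}) expresses the coefficients of $t(L)$ and the Milnor
invariants as polynomials in each other.

Up to simple homotopy, $X$ is obtained from $Y$ by attaching equal numbers
of $1$-cells and $2$-cells. Let $A$ be the square matrix of Fox
derivatives of the new relators with respect to the new generators,
evaluated under $\rho_L$. Its constant term $A_0$ is invertible over $\Q$,
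and the class of $A$ in $K_1(R)$ is the Reidemeister torsion of $(X,Y)$
\cite{Mil2,NSS}. We put
\begin{equation}\label{ell}
\ell(L):=\tr\log(A_0^{-1}A)\in\Cyc_n .
\end{equation}
The map $\tr\log$ is additive on products of matrices with constant term
$1$, by the Campbell--Hausdorff formula, and is invariant under
conjugation. The torsion is ambiguous by $\pm\rho_L(\pi_1X)$, but Lie
series vanish in $\Cyc_n$. Hence $\ell(L)$ is an invariant of $L$. Letting
the $x_i$ commute gives the string-link torsion of \cite{KLW}. In
particular, for a long knot in the standard ball,
\begin{equation}\label{ellknot}
\ell(L)=\log\Delta(e^{x_1}).
\end{equation}

The invariants $\omega$ and $\wh\ell$ obey the same formal rules.

\begin{Lem}\label{lem-rules}
On string links in the standard ball, both $f=\omega$ and $f=\wh\ell$ have
the following properties.
\begin{enumerate}
\item[(a)] $f(LL')=f(L)+e^{t(L)}\cdot f(L')$.
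\item[(b)] $f(\beta L\beta^{-1})=Z(\beta)\cdot f(L)$ for every
parenthesized braid $\beta$.
\item[(c)] $f$ commutes with doubling and deleting strands, and does not
change if a trivial strand is added on the right.
\item[(d)] $f$ vanishes on framed pure braids.
\item[(e)] The part of degree $k$ of $f$ is of finite type of degree
$\le k$.
\end{enumerate}
\end{Lem}
\begin{pf}
For $\omega$, everything follows from (Z1)--(Z3) and the uniqueness of
(\ref{fact}). In (b) and (d) one uses that the chords lie in the
subalgebra $\T_n$, so that a braid has no wheel factor.

We turn to $\ell$. Two homomorphisms $\pi_1X\to\exp\Ll_{n'}$ that agree on
$F$ are equal, for any $n'$, and we use this in each of (a)--(c).

(a) By (\ref{HM}), the restriction of $\rho_{LL'}$ to the exterior of $L'$
is $e^{t(L)}\circ\rho_{L'}$. Now apply the multiplicativity of the torsion
to the triple $Y\subset X_L\subset X_{LL'}$.

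(b) The exterior of $\beta L\beta^{-1}$ is that of $L$ with two collars
added. By the definition of $\theta$, its representation is
$Z(\beta)\circ\rho_L$.

(c) In each case the new pair is $(X\cup P\times[0,1],\,Y\cup P)$, where
$P$ is a disc with two, zero or one holes, and $P\times[0,1]$ is glued to
$X$ along part of its vertical boundary. This collapses onto
$(X\cup P,Y\cup P)$, so the Fox matrix is the same as before. It remains
to compare the representations on $F$. For doubling and deletion, (Z1)
applied to $\beta_\gamma$ shows that the new $\theta$ is the old one
followed by $x_i\mapsto x_i+x_{i'}$ or $x_i\mapsto0$. For an added strand,
$\theta$ is conjugated by the associator that takes $((0\,w)\,\cdot)$ to
$(0\,(w\,\cdot))$. This becomes $1$ when the strand $0$ is deleted, so its
image lies in $\exp\Ll_{n+1}$. Conjugation by such an element is trivial
on cyclic words.

(d) The exterior of a braid is $Y\times[0,1]$.

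(e) This is proved in App.~\ref{app-W}.
\end{pf}

\section{The One-Loop Formula}\label{sec-one}
We can now state the main result.

\begin{Th}\label{th-main}
Let $L$ be a framed string link in a rational homology ball. Then the tree
factor of (\ref{fact}) is determined by (\ref{HM}), and the one-loop
factor is given in all degrees by
\[
\omega(L)=-\tfrac12\wh\ell(L).
\]
\end{Th}

In this section the ball is the standard one. The proof rests on the
following rigidity property.

\begin{Lem}\label{lem-rigid}
Let $k\ge2$. For each $n\ge1$, let $f_n$ be a finite type invariant of
degree $\le k$ of $n$-strand string links, with values in the part of
degree $k$ of $\W_n$. Suppose that the $f_n$ are additive under products,
that they satisfy (c) and (d) of Lemma~\ref{lem-rules}, and that
conjugation by a braid acts on their values by permuting the labels. If
$f_1=0$, then $f_n=0$ for all $n$.
\end{Lem}
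\begin{pf}
By (Z3), $f_n=\varphi_n\circ Z$ for a unique linear map $\varphi_n$ on
$\A_n^{\le k}$. Additivity gives
\[
\varphi_n(ab)=\varphi_n(a)\,\epsilon(b)+\epsilon(a)\,\varphi_n(b),
\]
where $\epsilon$ is the counit. So $\varphi_n$ is determined by its
restriction to $\Pp_n$, vanishes on commutators, and is invariant under
conjugation. In particular it does not depend on the parenthesization. By
uniqueness, the maps $\varphi_n$ commute with doubling, deleting, adding
and permuting strands.

Let $\psi$ be the multilinear component of $\varphi_k$, that is, the
component along the wheels in which each of the labels $1,\dots,k$ occurs
once. It is enough to prove that $\psi=0$. Indeed, consider the component
of $\varphi_n(a)$ that has $k_i$ legs labelled $i$, where $\sum k_i=k$.
Replace the $i$th strand by $k_i$ parallel copies, and apply $\psi$ to the
resulting cable of $a$. The result is the full polarization of that
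component, and polarization is injective over $\Q$.

We evaluate $\psi$ on a connected diagram $D$ of degree $\le k$, beginning
with two remarks. First, if some label does not occur in $D$, then it does
not occur in $\varphi_k(D)$, and $\psi(D)=0$. Second, suppose that two
labels $a,b$ occur once each, on two legs that meet at a trivalent vertex.
We call this a {\em fork}. Let $D'$ be obtained by replacing the fork with
one leg labelled $a$. Then $D=\pm[c_{ab},D']$ by the STU relation, so
$\psi(D)=0$.

By the first remark we may assume that all $k$ labels occur in $D$. By
(\ref{deg}), only three cases remain.

{\em 1. $D$ is a tree with $k$ legs.} If $k\ge3$, it has a fork. If $k=2$,
then $D=c_{12}$, and $\varphi_2(c_{12})$ is the value of $f_2$ on a full
twist of two strands, which is zero.

{\em 2. $D$ has one loop and $k$ legs.} We may assume that $D$ is a wheel.
By the IHX relation, exchanging two adjacent legs changes $D$ by a diagram
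with a fork. So $\psi$ has the same value $v$ on the wheels given by all
$k!$ orderings of the labels. The $k$-fold cable of $\wh(x_1^k)\in\W_1$ is
the sum of these wheels, plus diagrams in which a label is missing. Since
$\varphi_1=0$, we get $k!\,v=0$.

{\em 3. $D$ is a tree with $k+1$ legs.} One label, say $1$, occurs twice.
By the IHX relation we may assume that $D$ is a path joining the two legs
labelled $1$, with the other legs $a_2,\dots,a_k$ attached along it. As in
the previous case, $v=\psi(D)$ does not depend on the order of
$a_2,\dots,a_k$. Reversing the path reverses this order and gives the sign
$(-1)^{k-1}$, so $v=0$ for even $k$. On the other hand, $v$ is invariant
under the permutations of $2,\dots,k$. These act transitively on the
wheels $\wh(x_1x_{a_2}\cdots x_{a_k})$, which span the multilinear part of
$\W_k$. Hence $v$ is a multiple of the sum of these wheels. Reflection
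multiplies that sum by $(-1)^k$, so $v=0$ for odd $k$ as well.
\end{pf}

To prove Thm.~\ref{th-main} in the standard ball, put
$\delta=\omega+\frac12\wh\ell$. It has all the properties listed in
Lemma~\ref{lem-rules}. Suppose that $\delta$ is not identically zero. Let
$k\ge2$ be the lowest degree in which it is nonzero for some $n$, some
parenthesization and some string link, and let $\delta_k$ be its part of
degree $k$.

The elements of $\T_n$ raise the degree. Hence (a) says that $\delta_k$ is
additive. Similarly, (b) and (Z2) say that $\delta_k$ is independent of
the parenthesization, and that conjugation by a braid only permutes its
labels. For $n=1$ it vanishes by (\ref{MMR}) and (\ref{ellknot}).
Lemma~\ref{lem-rigid} now gives $\delta_k=0$, a contradiction.

\section{Changing the Ambient Manifold}\label{sec-QHB}
Every pair $(B,L)$ can be presented by a string link $S$ in the standard
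ball with $n+m$ strands. One closes the last $m$ strands, which we call
$K$, and performs surgery on them. The linking matrix $M$ of $K$ is
invertible over $\Q$, and $|\det M|$ is the order of $H_1(B;\mathbb Z)$.
We parenthesize $S$ by appending the strands of $K$ to $w$ one at a time.

The Kontsevich--LMO invariant is then given by the \AA rhus integral
\cite{Aar,CHM,Mas}. Close the strands $K$ in $Z(S)$, insert the value
$\nu$ of the unknot in each of them, and write the result in terms of
labelled diagrams. It is the exponential, for the disjoint union, of
\begin{equation}\label{gauss}
\tfrac12\sum_{j,j'\in K}M_{jj'}\,c_{jj'}+Q,
\end{equation}
where $Q$ is a series of connected diagrams containing no chord with both
ends on $K$. Then glue in pairs all the $K$-legs of $\exp Q$, using the
matrix $-M^{-1}$. We discard the diagrams having a component without legs.
The result is a group-like invariant $Z(L)\in\A_n$, which agrees with the
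previous one in the standard ball.

The series $t$, $\omega$, $\ell$ and $\rho_L(\lambda_i)$ do not change
under a connected sum of $B$ with a rational homology sphere $\Sigma$. For
the first two, this is because $\Sigma$ contributes only components
without legs. For the last two, $\rho_L$ is trivial on $\pi_1\Sigma$, and
the Fox matrix acquires only a constant block.

Fix $k$ and put $N=2k+1$. Let $G_m$ be the unipotent algebraic group of
group-like elements of $\A_{n+m}^{\le N}$. The linking matrix of $K$
extends to a homomorphism $M$ from $G_m$ to the additive group of
symmetric matrices.

\begin{Lem}\label{lem-reg}
Every coefficient of degree $\le k$ of $t(L)$, $\omega(L)$, $\ell(L)$ and
$\rho_L(\lambda_i)$ is the value at $Z(S)$ of a regular function on the
open set $\{\det M\ne0\}\subset G_m$.
\end{Lem}

This is proved in App.~\ref{app-S}. It is important that $N$ does not
depend on $m$. We also note that {\em the points $Z(S)$ are Zariski dense
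in $G_m$}. In fact, by means of the coproduct, a polynomial function of
group-like elements can be written as a linear function on some
$\A_{n+m}^{\le d}$, and then (Z3) applies.

\begin{Lem}\label{lem-transfer}
Let $I$ be a polynomial in the coefficients of $t$, $\omega$, $\ell$ and
$\rho_L(\lambda_i)$. If $I$ vanishes on all string links in the standard
ball, then it vanishes on all string links in all rational homology balls.
\end{Lem}
\begin{pf}
Choose $k$ so that only coefficients of degree $\le k$ occur in $I$. By
Lemma~\ref{lem-reg}, $I(B,L)=I_m(Z(S))$ with $I_m$ regular on
$\{\det M\neq0\}$.

{\em Step 1: $I$ vanishes in integral homology balls.} We use three facts
about claspers \cite{Mat,Gou,Hab}.
\begin{itemize}
\item Integral homology balls form a group modulo surgeries on tree
claspers with $N$ nodes. So there is an integral homology sphere $\Sigma$
such that $B\#\Sigma$ is obtained from the standard ball by surgery on
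disjoint trees with $N$ nodes.
\item Surgery on such a tree is surgery on the link formed by its $N+2$
leaves and a $0$-framed meridian of each, after the meridians have been
tied together by one $C_{N+1}$-move.
\item A $C_{N+1}$-move preserves the finite type invariants of degree
$\le N$.
\end{itemize}
By general position, $L$ misses the handlebodies in which these surgeries
take place. We obtain a presentation $S$ of $(B\#\Sigma,L)$. Undoing the
$C_{N+1}$-moves gives a string link $S'$ with $Z(S')=Z(S)$ in $G_m$. In
$S'$ each leaf is cancelled by its meridian, so $S'$ presents a string
link in the standard ball. Therefore
\[
I(B,L)=I(B\#\Sigma,L)=I_m(Z(S))=I_m(Z(S'))=0 .
\]

{\em Step 2: $I_m$ vanishes on the hypersurface $\{\det M=1\}$.} For
$i<j$, let $\sigma_{ij}$ be the standard pure braid generator on the
strands $K$, and let $\sigma_{ii}$ be a unit change of framing. For a
symmetric matrix $H$, put
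\[
b(H)=\prod_{i\le j}\exp\bigl(H_{ij}\log Z(\sigma_{ij})\bigr)\in G_m ,
\]
in any fixed order. This is polynomial in $H$, satisfies $M(b(H))=H$, and
is the invariant of a framed pure braid when $H$ is integral. Consider the
regular function
\[
(z,P)\longmapsto I_m\bigl(z\cdot b(P^TP-M(z))\bigr)
\qquad\text{on }G_m\times SL_m .
\]
If $z=Z(S)$ and $P\in SL_m(\mathbb Z)$, the argument of $I_m$ is the
invariant of a presentation with linking matrix $P^TP$. The function then
vanishes, by Step 1. These points are Zariski dense, so it vanishes
identically. Every complex symmetric matrix of determinant $1$ has the
form $P^TP$ with $P\in SL_m(\mathbb C)$. Taking $P^TP=M(z)$ proves the
claim.

{\em Step 3: the general case.} Add to $K$ a split trivial strand $*$ with
framing $f$. The expression
\[
I_{m+1}\bigl(Z(S)\,e^{f c_{**}/2}\bigr)
\]
is a Laurent polynomial in $f$. For every nonzero integer $f$ it equals
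$I(B,L)$, because the new surgery is a connected sum with a lens space.
Hence it is constant. At $f=1/\det M$ the linking matrix has determinant
$1$, so by Step 2 the constant is zero.
\end{pf}

Each coefficient of (\ref{HM}) and of the equation
$\omega=-\frac12\wh\ell$ is an identity of the kind considered in
Lemma~\ref{lem-transfer}. This completes the proof of Thm.~\ref{th-main}.

\section{The Pure $BF$ Theory}\label{sec-BF}
Let $\g$ be any finite-dimensional complex Lie algebra, and give
$\dd=\g\ltimes\g^*$ its canonical invariant pairing. Grade $U(\dd)$ by the
number of factors in $\g^*$. The Casimir tensor has degree one, so the
weight system $W_\dd$ preserves degrees and maps $\A_n$ to the completion
of $U(\dd)^{\otimes n}$. We define the expectation value of the Wilson
lines along $L$ as
\[
U_\g(L):=W_\dd(Z(L)),
\]
and we call its coefficients the {\em $BF$ invariants} of $L$. The Wilson
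loops of the closure of $L$ are obtained by multiplying $Z(L)$ by the
$n$-fold cable of $\nu$ and taking traces \cite{LM}.

By (\ref{deg}), a connected diagram with $m$ legs and $l$ loops gives a
tensor of order $m$ with $m+l-1$ factors in $\g^*$. This is zero if
$l\ge2$. If $l=1$, it lies in the commutative subalgebra
$S(\g^*)^{\otimes n}$ of polynomial functions of
$(x_1,\dots,x_n)\in\g^n$, and
\[
W_\dd(\wh c)=\tr_\dd c(\ad x_1,\dots,\ad x_n).
\]

For a $\g$-module $V$ on which $\g$ acts with trace zero, such as $\dd$,
put
\[
\Tor_V(L):=\exp\tr_V\ell(L)(x_1,\dots,x_n)=\det\nolimits_V(A_0^{-1}A).
\]
This is the Reidemeister torsion of $(X,Y)$, normalized to be $1$ at
$x=0$, with coefficients in the formal flat connection $\rho_L(x)$ on $V$.
Thm.~\ref{th-main} gives, for every $\g$ and every $(B,L)$,
\begin{equation}\label{UBF}
U_\g(L)=\Tor_\dd(L)^{-1/2}\,\exp W_\dd(t(L)).
\end{equation}
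For an unframed knot in $S^3$ we have $t=0$. If $\g=\mathfrak{sl}_2$, with
root $\alpha$, then (\ref{UBF}) becomes $\Delta(e^{\alpha(x)})^{-2}$, and
we recover the algebra of invariants found in \cite{Cat}. In general we
have the following.

\begin{Th}\label{th-BF}
For framed $n$-strand string links in rational homology balls, the linear
span of the $BF$ invariants, over all gauge Lie algebras, is the algebra
generated by the Milnor invariants and the coefficients of the torsion
$\ell$. It is freely generated by the coordinates of $t$ and of $\wh\ell$,
and it is already generated by the theories based on the $\gl_r$, $r\ge1$.
\end{Th}
\begin{pf}
Since $Z(L)$ is group-like,
$U_{\g\oplus\g'}(L)=U_\g(L)\otimes U_{\g'}(L)$. So the span is an algebra.
By (\ref{UBF}), it is contained in the algebra generated by the
coordinates of $t$ and $\wh\ell$.

Conversely, it contains the coefficients of
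$\log U_\g(L)=W_\dd(\log Z(L))$. In App.~\ref{app-gl} we show that, in any
given degree, $W_\dd$ is injective on $\T_n\oplus\W_n$ for $\g=\gl_r$ with
$r$ large. Hence these theories generate the coordinates of $\log Z(L)$
modulo $\Pp_n^{\ge2}$, and therefore those of $t$ and of
$\omega=-\frac12\wh\ell$. These coordinates are algebraically independent,
by the Zariski density noted in Sec.~\ref{sec-QHB}.

By (\ref{HM}), $t$ is polynomially equivalent to the Milnor invariants.
Finally, App.~\ref{app-gl} shows that $\wh\ell$ is linearly equivalent to
$\ell+\bar\ell$, and that the coefficients of $\ell-\bar\ell$ are
polynomials in the Milnor invariants.
\end{pf}

For $n\ge2$ one cannot let the variables commute in this statement. For
example, $\wh(x_1x_2x_1x_2-x_1^2x_2^2)$ is a nonzero element of $\W_2$
whose commutative image is zero. By algebraic independence, some $BF$
invariant is then not a polynomial in the Milnor invariants and the
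coefficients of the commutative torsion.

\subsection*{The limit of large colors}
In \cite{Cat} the pure theory is reached as a limit, which identifies its
invariants with the diagonal of the colored Jones function.
Thm.~\ref{th-main} computes this limit for links as well.

Let $\g$ be simple, with compact form $G$, and identify $\g^*$ with $\g$
by an invariant form. Let $J(\Lambda_1,\dots,\Lambda_n;h)$ be the quantum
invariant of the closure of $L$ in $S^3$, colored by the irreducible
modules $V_{\Lambda_i}$. It is the trace of the $\g$-weight system,
multiplied by $h^{\rm degree}$, on the product of $Z(L)$ and the $n$-fold
cable of $\nu$ \cite{LM}. Put
\[
j(x)=\det\frac{\sinh(\frac12\ad x)}{\frac12\ad x}.
\]

\begin{Cor}\label{cor}
Suppose that all the Milnor invariants of $L$ vanish. Then, as formal
power series in the $\mu_i$,
\[
\lim_{h\to0,\ h\Lambda_i=\mu_i}\frac{J(\Lambda_1,\dots,\Lambda_n;h)}
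{\prod_i\dim V_{\Lambda_i}}
=\int_{G^n}\left(\frac{j(x_1+\dots+x_n)}{\Tor_\g(L)(x_1,\dots,x_n)}
\right)^{1/2}du ,
\]
where $x_i={\rm Ad}_{u_i}\mu_i$ and $du$ is the normalized Haar measure.
\end{Cor}
\begin{pf}
Consider the symmetrization in $U(\g)$ of a homogeneous polynomial of
degree $m$. By Harish-Chandra's theorem, its normalized trace in
$V_\Lambda$ is a polynomial of degree $\le m$ in $\Lambda$, whose part of
degree $m$ is the average of the given polynomial over the orbit of
$\Lambda$. So a diagram of degree $d$ with $m$ legs contributes
$O(h^{d-m})$.

By hypothesis $t(L)=0$. The series $\nu$ has no tree part either, and its
one-loop part evaluates to $\frac12\log j$ \cite{BLT}. By (\ref{deg}),
every connected diagram that occurs has $m\le d$, with equality only if it
has one loop. Stacking differs from the disjoint union by terms with fewer
legs. So only the exponential of the one-loop part survives in the limit,
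and by Thm.~\ref{th-main} it evaluates to the integrand.
\end{pf}

For $n=1$ and $\g=\mathfrak{sl}_2$, with $\hbar=\alpha(\mu_1)$, the
right-hand side is $2\sinh(\hbar/2)/(\hbar\,\Delta(e^\hbar))$. This is the
Melvin--Morton function used in \cite{Cat}. For boundary links, the
one-loop part entering Cor.~\ref{cor} was already known in terms of
Seifert matrices \cite{GK,Kr2}.

\section{Conclusions}
The pure $BF$ theory sees two things in the exterior of a string link: the
formal flat connections near the trivial one, through their holonomies
along the longitudes, and their Reidemeister torsion. No hypothesis on the
gauge algebra, the framing or the Milnor invariants is needed, and the
ambient manifold can be any rational homology ball.

Two questions are not settled here. For a closed link we compute the
Wilson loops from any string link that closes to it, but we do not
characterize the polynomials in $t$ and $\ell$ that arise in this way.
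Moreover, string links correspond to homology cylinders over a planar
surface. We have not proved the formula in all degrees for the surfaces of
positive genus considered in \cite{NSS}. That would require an analogue of
Lemma~\ref{lem-rigid} with mapping classes in place of braids.

\appendix
\section{The Torsion as a Polynomial in the Crossings}\label{app-W}
We prove that, in the standard ball, the parts of degree $d$ of $\ell(L)$
and of $\rho_L(\lambda_i)$ are of finite type of degree $\le d$. Replacing
$\theta$ by $\theta_0$ changes the coefficients by a triangular linear
transformation, so we may use $\theta_0$.

Take a diagram of $L$, and cut both strands at every crossing. The
resulting edges generate $\pi_1X$. At a crossing with incoming edges $a,b$
and outgoing edges $a',b'$, the Wirtinger relations are
\begin{equation}\label{wirt}
a'=b^{-s}a\,b^{s},\qquad b'=a^{-s'}b\,a^{s'} .
\end{equation}
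Here $(s,s')$ is either $(\eta,0)$ or $(0,-\eta)$, where the sign $\eta$
depends only on the underlying planar curves. A crossing change exchanges
these two values. The complex of this presentation is simple homotopy
equivalent to $X$, relative to the bottom meridians. The longitude
$\lambda_i$ is $g_i^{f_i-w_i}$ times the product of the conjugating
factors met along the $i$th strand. The writhe $w_i$ is a linear function
of the numbers $s,s'$.

Now regard all the $s,s'$ and the $f_i$ as independent parameters. Say
that a series has {\em weight} $r$ if, for every $d$, its part of degree
$d$ is a polynomial of degree $\le d+r$ in the parameters. Weights add
under multiplication.

Write $u_e=\log\rho_L(e)$. On the initial edges $u_e=x_i$, and
(\ref{wirt}) reads $u_{a'}=e^{-s\ad u_b}u_a$. The part of degree $d$ of
$u_{a'}-u_a$ involves only parts of lower degree. So, by induction on the
degree and then along each strand, these equations have a unique solution
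for all values of the parameters, and every $u_e$ has weight $-1$.

Dropping $\rho_L$ from the notation, it follows that $b-1$ has weight
$-1$, that $b^s=e^{su_b}$ and $\lambda_i$ have weight $0$, and that
\[
\frac{b^{-s}-1}{b-1}=\sum_{j\ge0}\binom{-s}{j+1}(b-1)^j
\]
has weight $1$. The Fox derivatives of the first relation (\ref{wirt})
with respect to $a$, $a'$ and $b$ are
\[
b^{-s},\qquad -1,\qquad (1-a')\,\frac{b^{-s}-1}{b-1},
\]
and similarly for the second. They all have weight $0$. The matrix $A_0$
is triangular, with $-1$ on the diagonal, and does not depend on the
parameters. Hence $\ell(L)$ has weight $0$.

Finally, a polynomial of degree $\le d$ in the parameters $s,s'$ is killed
by the alternating sum over any $d+1$ crossing changes. Applying this to
the coefficient of each monomial in the $f_i$ proves the claim.

\section{From $S$ to $(B,L)$}\label{app-S}
We prove Lemma~\ref{lem-reg}.

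Consider first $t$ and $\omega$. Their parts of degree $\le k$ are
polynomials in the part of degree $\le k$ of $Z(L)$, whose diagrams have
at most $2k$ vertices. Each diagram in the series $Q$ of (\ref{gauss}) has
either a trivalent vertex or a leg on $L$, and these survive the gluing.
So at most $2k$ factors of $Q$ contribute. A connected diagram of degree
$d$ has at least $d-1$ trivalent vertices, so only the part of $Q$ of
degree $\le2k+1=N$ contributes. This part is a polynomial in
$Z(S)\in G_m$. The gluing is polynomial in $M^{-1}$, which proves the
claim for $t$ and $\omega$.

For the other two series we may again use $\theta_0$. Let $\kappa_j$ be
the bottom meridians of $K$, and let $\lambda^K_j$ be its longitudes. Let
$\rho_S$ send $g_i$ to $e^{x_i}$ and $\kappa_j$ to $e^{y_j}$. The exterior
of $L$ in $B$ is obtained from that of $S$ by attaching $2$-handles along
the $\lambda_j^K$. (Closing a strand adds a $2$-handle, which is cancelled
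by the $3$-handle of the Dehn filling.) We have
\[
\log\rho_S(\lambda_j^K)=\sum_{j'}M_{jj'}\,y_{j'}
+(\text{linear in }x)+(\text{degree}\ge2).
\]
So there is a unique substitution $p:y_j\mapsto y_j(x)\in\Ll_n$ that kills
all these series. It is computed recursively, and up to degree $k$ it is
polynomial in $M^{-1}$ and in the coefficients of degree $\le k$ of the
$\rho_S(\lambda^K_j)$. By uniqueness, $\rho_L=p\circ\rho_S$. Together with
App.~\ref{app-W} and (Z3), this proves the claim for the longitudes.

The Fox matrix of $(B,L)$ is the image under $p$ of a block matrix
\[
\begin{pmatrix}A_S&A'\\ A''&A'''\end{pmatrix}.
\]
Its rows correspond to the Wirtinger relations of $S$ and to the
$\lambda_j^K$. Its columns correspond to the non-initial edges and to the
$\kappa_j$, and $A_S$ is the Fox matrix of $S$. Put
$E=A'''-A''A_S^{-1}A'$. The fundamental formula of the Fox calculus gives
\[
\rho_S(\lambda_j^K)-1=\sum_{j'}E_{jj'}\,(e^{y_{j'}}-1)
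+\sum_iE'_{ji}\,(e^{x_i}-1)
\]
for some $E'$. The augmentation ideal is a free left module on the
elements $e^{y_j}-1$ and $e^{x_i}-1$. Hence $E$ has constant term $M$, and
its part of degree $\le k$ is linear in the part of degree $\le k+1$ of
the $\rho_S(\lambda^K_j)$. Block elimination gives
\[
\ell(L)=p\bigl(\ell(S)+\tr\log(M^{-1}E)\bigr).
\]
Since $k+1\le N$, App.~\ref{app-W} and (Z3) conclude the proof.

\section{The Algebras $\gl_r$ and the Duality of the Torsion}\label{app-gl}
We first show that, for $\g=\gl_r$, the weight system $W_\dd$ is injective
on $\T_n\oplus\W_n$ in any degree $d\le r$. The tensor of a tree has
exactly one factor in $\g$, and that of a wheel has none. So the two
summands can be treated separately.

For $t\in\T_n$ of degree $d$, let $\partial_it\in\Ll_n$ be the sum of the
ways of rooting $t$ at a leg labelled $i$. Relabelling the root of
$\partial_it$ by $i$ and summing over $i$ gives $(d+1)\,t$. The tensor of
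$t$ consists of the maps $\partial_it:\g^n\to\g$. Since $r\times r$
matrices satisfy no polynomial identity of degree $<2r$, it vanishes only
if $t=0$.

Every element of $\W_n$ has the form $\wh c$ with $c=\bar c$. Writing
$\ad x$ as the difference of the left and right multiplications by $x$, we
find
\[
W_\dd(\wh c)=4r\,\tr c(x)
+(\text{products of two traces of nonempty words}).
\]
By the Razmyslov--Procesi theorem \cite{Pro}, $r\times r$ matrices satisfy
no trace identity of degree $\le r$. So this vanishes only if $c=0$. This
proves the injectivity. It also shows that $\wh$ is an isomorphism from
the bar-invariant part of $\Cyc_n$ onto $\W_n$.

It remains to compute $\ell-\bar\ell$; compare \cite{KLW,NSS}. Let $Y'$ be
the top disc with holes, and let $\ell'$ be defined as in (\ref{ell}) for
the pair $(X,Y')$, with the same representation $\rho_L$. The boundary of
$X$ consists of $Y$, $Y'$ and annuli joining them. Moreover,
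$\rho_L(\gamma^{-1})=\overline{\rho_L(\gamma)}$. So Milnor's duality
theorem \cite{Mil1,Mil2} gives $\ell'=\bar\ell$.

The homology of $X$ relative to the base point, with coefficients in $R$,
is concentrated in degree one, where it is the augmentation ideal of $R$.
The elements $\rho_L(g_i)-1$ form a basis of this module, and so do the
elements $\rho_L(g_i')-1$. The torsions of the chain complex with respect
to these two bases are those of $(X,Y)$ and $(X,Y')$. Hence
$\ell-\bar\ell$ is, up to sign, the $\tr\log$ of the matrix of the change
of basis. The coefficients of this matrix are polynomials in the Milnor
invariants, as required.

\end{document}
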